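# A short proof of Gendre's oracle inequalities for correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendre proved two oracle inequalities for penalized least squares with correlated noise, one for Gaussian errors and one for errors with a finite moment of order $p>2$. We give a short, self-contained proof of both. Completing a square reduces them to a bound on one quadratic form per model. For Gaussian errors, this bound is a Gaussian integral. Under the moment assumption, it follows from one variance estimate and one application of Hölder's inequality. The latter argument replaces Rosenthal's inequality and the empirical-process inequality on which the known proof rests.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm, $\|x\|_n^2=|x|^2/n$, $\|A\|$ for the operator norm of a matrix, and $y_+=\max(y,0)$. We observe
$$Y=s+\sigma P\varepsilon\in\mathbb R^n .$$
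The vector $s$ is unknown, while $\sigma>0$ and the $n\times n$ matrix $P\neq0$ are known. The coordinates $\varepsilon_i$ are independent, centered and of variance one.

Let $(S_m)_{m\in\mathcal M}$ be a finite or countable family of linear subspaces of $\mathbb R^n$, with orthogonal projections $\pi_m$. Put
$$v=\frac{\sigma^2\|P\|^2}{n},\qquad T_m=\frac{\operatorname{tr}(P^{\top}\pi_mP)}{\|P\|^2}.$$
Fix $\theta>0$, weights $L_m\ge0$, and a deterministic penalty satisfying
$$\operatorname{pen}(m)\ge(1+\theta+L_m)\,T_m\,v\qquad(m\in\mathcal M).\tag{1}$$
As in [Ge], let $\hat m$ be a measurable minimizer of $\|Y-\pi_mY\|_n^2+\operatorname{pen}(m)$, and set $\tilde s=\pi_{\hat m}Y$.

**Theorem.**

**(G)** *If $\varepsilon$ is standard Gaussian, then*
$$\mathbb E\|s-\tilde s\|_n^2\le\Big(1+\frac1\theta\Big)\inf_m\big\{\|s-\pi_ms\|_n^2+\operatorname{pen}(m)-T_mv\big\}+C'v\sum_m e^{-\lambda L_mT_m},$$
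*where $\lambda=\theta^2/(2(1+\theta)^3)$ and $C'$ depends only on $\theta$.*

**(M)** *If $\tau=\max_i\mathbb E|\varepsilon_i|^p<\infty$ for some $p>2$, and $0<q\le p/2$, then*
$$\big(\mathbb E\|s-\tilde s\|_n^{2q}\big)^{1/q}\le C\inf_m\big\{\|s-\pi_ms\|_n^2+\operatorname{pen}(m)\big\}+v\,(C'\tau\Sigma)^{1/q},$$
*where $C=C(q,\theta)$, $C'=C'(p,q,\theta)$ and*
$$\Sigma=\sum_m(1+T_m)(1+L_mT_m)^{q-p/2}.$$

Part (G) is Theorem 2.1 of [Ge], with the same leading constant $1+1/\theta$ as in its original proof.

Part (M) contains Theorem 2.2 of [Ge]. That theorem also assumes identically distributed errors, $S_m\subset\operatorname{Im}P$, $s\in\operatorname{Im}P$, $L_m>0$ and $2(q+1)<p$. In place of $\Sigma$ it has
$$\#\{m:S_m=\{0\}\}+\sum_{m:\,S_m\ne\{0\}}\Big(1+\frac{\|P\|^2}{\|\pi_mP\|^2}\,T_m\Big)(L_mT_m)^{q-p/2}.$$
This dominates $\Sigma$ term by term, because $\|\pi_mP\|\le\|P\|$ and $q\le p/2$.

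## 2. Earlier proofs and what is new

**Earlier work.** For $P=I$, results of this kind are due to Birgé and Massart [BM] for Gaussian errors and to Baraud [Ba] under moment assumptions. Giraud [Gi, Chapter 2] gives a streamlined proof for Gaussian white noise, based on Gaussian concentration. Caron, Dedecker and Michel [CDM1] prove a variant of (G) with a different penalty, following the Birgé–Massart strategy, and use it in their recent work [CDM2].

Gendre's proof splits the penalty between a quadratic and a linear fluctuation. It bounds the tail of each and integrates these bounds. For (G) it uses the Laurent–Massart inequality [LM]. For (M) it uses Rosenthal's inequality and Baraud's inequality [Ba, Corollary 5.1]. The latter says that if $\|A\|=1$ and $\mu=\operatorname{tr}A^\top A$, then
$$\mathbb P\big(|A\varepsilon|\ge\sqrt\mu+\sqrt x\big)\le C(p)\,\tau\mu\,x^{-p/2}\qquad(x>0).\tag{2}$$

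The main difficulty lies in (2). Baraud deduces it from a moment inequality for suprema of empirical processes, which rests on Talagrand's concentration inequality [Ta]. The shortest alternative I know in the literature goes through Theorem 2 of Boucheron, Bousquet, Lugosi and Massart [BBLM]. That theorem is proved by tensorization of $\phi$-entropies, modified $\phi$-Sobolev inequalities and an induction on the order of the moment.

**What is new.** The contribution is the proof. The small improvements in (M) are by-products. There are two simplifications.

1. *One quadratic form carries both fluctuations.* The same pathwise inequality serves for (G) and (M). There is no separate estimate for the linear term, and no tail bound to optimize or integrate.

2. *The form needs to be controlled only above a fixed multiple of its mean*, because $\theta>0$. By Markov's inequality, its excess over such a level vanishes with probability bounded away from zero. For a variable with this property, the variance controls the second moment. One variance estimate then gives the required moment bound for every real $p>2$, without truncation, entropy or induction.

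The second point is the main saving. The proof quotes nothing beyond the inequalities of Markov, Jensen and Hölder.

**Borrowed ideas.** Adjoining the direction of $s$ to each model is a standard device; see [Gi]. The Gaussian integral is classical and underlies [LM]. Exponential moments of quadratic forms are also used directly in aggregation, for example in [MP]. The variance estimate is the Efron–Stein inequality [ES, St] for a convex function, and we reprove it. Applying a variance inequality to a power of a function is a known technique [AS; BL, Section 4]. In particular, Lemma 3 of [BBLM] includes its application to a power of a positive part. There the resulting inequality feeds an induction, whereas here it closes in one step.

## 3. A bound for one quadratic form

**Lemma.** *Let $\|A\|\le1$ and $0<\gamma<1$. Put*
$$\mu=\mathbb E|A\varepsilon|^2=\operatorname{tr}A^\top A,\qquad X=|A\varepsilon|^2-\frac{\mu}{1-\gamma}.$$

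(a) *If $\varepsilon$ is standard Gaussian, then $\mathbb E\,e^{\gamma X/2}\le1$.*

(b) *If $p>2$ and $\tau=\max_i\mathbb E|\varepsilon_i|^p<\infty$, then $\mathbb E X_+^{p/2}\le(\sqrt2\,p/\gamma)^p\,\tau\mu$.*

**Proof of (a).** Let $\alpha_i\in[0,1]$ be the eigenvalues of $A^\top A$. By rotation invariance,
$$\mathbb E\,e^{\gamma|A\varepsilon|^2/2}=\prod_i(1-\gamma\alpha_i)^{-1/2}\le\prod_i\Big(1+\frac{\gamma\alpha_i}{1-\gamma}\Big)^{1/2}\le \exp\frac{\gamma\mu}{2(1-\gamma)}.\qquad\square$$

**Proof of (b).** We first show that if $f$ is convex and $F=f(\varepsilon)$ is square integrable, then
$$\operatorname{Var}F\le\mathbb E\sum_i(1+\varepsilon_i^2)\,\big(\partial_if(\varepsilon)\big)^2,\tag{3}$$
where $(\partial_if)_i$ is the gradient, or any measurable subgradient.

Let $E_i$ denote integration over $\varepsilon_i$ alone. The $E_i$ are commuting orthogonal projections in $L^2$, so, in the order of quadratic forms,
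$$I-E_1\cdots E_n=\sum_iE_1\cdots E_{i-1}(I-E_i)\preceq\sum_i(I-E_i).$$
Let $F_i$ be $F$ with $\varepsilon_i$ replaced by an independent copy $\varepsilon_i'$. The last display and the symmetry of $F-F_i$ give
$$\operatorname{Var}F\le\sum_i\mathbb E(F-E_iF)^2=\frac12\sum_i\mathbb E(F-F_i)^2=\sum_i\mathbb E(F-F_i)_+^2 .$$
By convexity, $(F-F_i)_+\le|\partial_if(\varepsilon)|\,|\varepsilon_i-\varepsilon_i'|$. Squaring and integrating over $\varepsilon_i'$ proves (3).

Now assume $\mu>0$, since otherwise $X=0$. Put
$$\delta=\gamma/2,\qquad t=\sqrt{\mu/(1-\delta)},\qquad Z=(|A\varepsilon|-t)_+ .$$
Then $\mathbb EZ^p<\infty$, and Markov's inequality gives $\mathbb P(Z>0)\le\mu/t^2=1-\delta$. By Cauchy–Schwarz, $(\mathbb EZ^{p/2})^2\le(1-\delta)\,\mathbb EZ^p$. That is,
$$\delta\,\mathbb EZ^p\le\operatorname{Var}(Z^{p/2}).\tag{4}$$

The function $f(x)=(|Ax|-t)_+^{p/2}$ is convex and differentiable. Its gradient at $\varepsilon$ is $\frac p2Z^{p/2-1}w$, where $w=A^\top A\varepsilon/|A\varepsilon|$, and $w=0$ if $A\varepsilon=0$. With $(e_i)$ the standard basis, we have
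$$\sum_iw_i^2\le1,\qquad w_i^2\le|Ae_i|^2,\qquad\sum_i|Ae_i|^2=\mu .$$
Also $\mathbb E(1+\varepsilon_i^2)^{p/2}\le2^{p/2-1}(1+\tau)\le2^{p/2}\tau$, because $\tau\ge1$. Apply (3), and then Hölder's inequality with the weights $w_i^2$:
$$\begin{aligned}
\operatorname{Var}(Z^{p/2})&\le\frac{p^2}4\,\mathbb E\sum_iw_i^2\,Z^{p-2}(1+\varepsilon_i^2)\\
&\le\frac{p^2}4\Big(\mathbb E\sum_iw_i^2Z^p\Big)^{1-2/p}\Big(\mathbb E\sum_iw_i^2(1+\varepsilon_i^2)^{p/2}\Big)^{2/p}\\
&\le\frac{p^2}2\,(\mathbb EZ^p)^{1-2/p}\,(\tau\mu)^{2/p}.
\end{aligned}$$
Together with (4), this gives
$$\mathbb EZ^p\le\Big(\frac{p^2}{2\delta}\Big)^{p/2}\tau\mu.\tag{5}$$
Finally, by Cauchy–Schwarz and $(1-\delta)^2\ge1-\gamma$,
$$|A\varepsilon|^2\le(t+Z)^2\le\frac{t^2}{1-\delta}+\frac{Z^2}\delta\le\frac\mu{1-\gamma}+\frac{Z^2}\delta .$$
Thus $X_+\le Z^2/\delta$, and (5) proves (b). $\square$

## 4. Proof of the theorem

Divide $Y$ and $s$ by $\sigma\|P\|$, divide $P$ by $\|P\|$, and divide the penalty by $v$. This does not change $\hat m$ or $T_m$. It therefore suffices to treat
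$$Y=s+\xi,\qquad\xi=P\varepsilon,\qquad\|P\|=1,$$
with $|\cdot|$ in place of $\|\cdot\|_n$ and $1$ in place of $v$. Now $T_m=\mathbb E|\pi_m\xi|^2$. Set
$$K=1+\theta,\qquad\eta=1-\frac1K,\qquad\gamma=\eta^2,\qquad a=\frac K{1-\gamma}.$$
Note that $K(1-\gamma)=1+\eta$ and $\lambda=\gamma/(2K)$.

### The common step

Let $b_m=s-\pi_ms$, and let $\pi_m'$ be the orthogonal projection onto $\mathbb Rb_m$. This space is orthogonal to $S_m$ and has dimension at most one. The loss of model $m$ and its criterion, shifted by $|\xi|^2$, are
$$\begin{aligned}
\ell_m&:=|s-\pi_mY|^2=|b_m|^2+|\pi_m\xi|^2,\\
c_m&:=|Y-\pi_mY|^2+\operatorname{pen}(m)-|\xi|^2=|b_m|^2+2\langle b_m,\pi_m'\xi\rangle-|\pi_m\xi|^2+\operatorname{pen}(m).
\end{aligned}$$
Define
$$A_m=\big(\sqrt{1-\gamma}\,\pi_m+\pi_m'\big)P,\qquad R_m=K|A_m\varepsilon|^2-\operatorname{pen}(m).$$
Since $K|A_m\varepsilon|^2=(1+\eta)|\pi_m\xi|^2+K|\pi_m'\xi|^2$, we have the identity
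$$c_m+R_m-\eta\,\ell_m=\frac1K\,\big|b_m+K\pi_m'\xi\big|^2\ge0 .$$
As $\hat m$ minimizes $c_m$, it follows that
$$\eta\,\ell_{\hat m}\le c_m+\sup_kR_k\qquad\text{for every }m.\tag{6}$$

We have $\|A_k\|\le1$. Moreover $\mathbb E\langle u,\xi\rangle^2=|P^\top u|^2\le1$ for every unit vector $u$, so
$$\mu_k:=\mathbb E|A_k\varepsilon|^2\le(1-\gamma)T_k+1 .$$
Let $X_k=|A_k\varepsilon|^2-\mu_k/(1-\gamma)$ be the variable of the Lemma for $A_k$. Condition (1) reads $\operatorname{pen}(k)\ge KT_k+L_kT_k$. Hence
$$R_k\le KX_k+a-L_kT_k.\tag{7}$$

### Gaussian errors

We have $\mathbb Ec_m=|b_m|^2+\operatorname{pen}(m)-T_m$. Since $y\le e^{\lambda y}/\lambda$ for all real $y$, we also have $\sup_kR_k\le\lambda^{-1}\sum_ke^{\lambda R_k}$. Take expectations in (6), and use (7), part (a) of the Lemma and $\lambda K=\gamma/2$:
$$\eta\,\mathbb E\ell_{\hat m}\le|b_m|^2+\operatorname{pen}(m)-T_m+\frac{e^{\lambda a}}\lambda\sum_ke^{-\lambda L_kT_k}.$$
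Since $m$ is arbitrary and $1/\eta=1+1/\theta$, this is (G) with $C'=e^{\lambda a}/(\eta\lambda)$. $\square$

### Errors with a finite moment

Let $H=\inf_m\{|b_m|^2+\operatorname{pen}(m)\}$. From $2\langle b_m,\pi_m'\xi\rangle\le|b_m|^2+|\pi_m'\xi|^2$ and $|\pi_m'\xi|^2\le R_m+\operatorname{pen}(m)$, we get
$$c_m\le2|b_m|^2+2\operatorname{pen}(m)+R_m .$$
So (6) and (7) give
$$\eta\,\ell_{\hat m}\le2\big(H+(a+1)+D\big),\qquad D=\sup_k\,(KX_k-1-L_kT_k)_+ .\tag{8}$$

For $y>0$ and real $z$ we have $(z-y)_+^q\le z_+^{p/2}\,y^{q-p/2}$, because $q\le p/2$. Part (b) of the Lemma and $\mu_k\le1+T_k$ therefore yield
$$\mathbb ED^q\le\sum_k\mathbb E(KX_k)_+^{p/2}\,(1+L_kT_k)^{q-p/2}\le M\tau\Sigma,\qquad M=\big(\sqrt{2K}\,p/\gamma\big)^p .$$

To absorb the constant $a+1$ in (8), observe that
$$1\le H^q+2^{p/2}\Sigma .$$
Indeed, if $H<1$, then some $m$ has $L_mT_m\le\operatorname{pen}(m)<1$, and its term in $\Sigma$ is at least $2^{-p/2}$.

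Raise (8) to the power $q$ and take expectations. Since $\tau\ge1$,
$$\mathbb E\ell_{\hat m}^{\,q}\le(6/\eta)^q\big(H^q+(a+1)^q+M\tau\Sigma\big)\le C_1H^q+C_2\tau\Sigma,$$
where
$$C_1=(6/\eta)^q\big(1+(a+1)^q\big),\qquad C_2=(6/\eta)^q\big(2^{p/2}(a+1)^q+M\big).$$
Bound the sum by twice its larger term and take $q$-th roots. This gives (M) with $C=(2C_1)^{1/q}$, which depends only on $(q,\theta)$, and $C'=2C_2$. $\square$

## 5. Remark: the argument also proves Baraud's inequality

The theorem does not need the full inequality (2), but a few more lines recover it. Let $\|A\|=1$ and $r=(\tau\mu)^{1/p}$. The vector $w$ is a subgradient of $x\mapsto|Ax|$ at $\varepsilon$. Hence (3) and the same use of Hölder's inequality give
$$\operatorname{Var}|A\varepsilon|\le\mathbb E\sum_iw_i^2(1+\varepsilon_i^2)\le2r^2 .$$
Since $\mathbb E|A\varepsilon|\le\sqrt\mu$, Chebyshev's inequality gives $\mathbb P(|A\varepsilon|>\sqrt\mu+2r)\le1/2$.

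The proof of (5) used only $t>0$ and $\mathbb P(Z>0)\le1-\delta$. Taking $t=\sqrt\mu+2r$ and $\delta=1/2$ gives $(\mathbb EZ^p)^{1/p}\le pr$. By the triangle inequality in $L^p$,
$$\mathbb E\big(|A\varepsilon|-\sqrt\mu\big)_+^p\le(p+2)^p\,\tau\mu .$$
Markov's inequality now yields (2) with $C(p)=(p+2)^p$. The entropy method of [BBLM] gives better growth in $p$, but Gendre's theorems leave this dependence unspecified.
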